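\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}

\title{Volumes on Proper Schemes via Thickenings of the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Li's theorem that the volume of a line bundle on a proper scheme over a field is a limit. One construction, valid over every field, computes the cohomology of $\cF\otimes\cL^{\otimes m}$ from the reduced components of the scheme up to an error of lower order, for any coherent sheaf or bounded complex $\cF$. An example in characteristic $2$ shows that Li's limsup formula for complexes needs an additional hypothesis.
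\end{abstract}

\section{Introduction}

Let $\cL$ be a line bundle on a $d$-dimensional proper scheme $X$ over a field $k$, and write $h^i$ for $\dim_k H^i$. The asymptotic cohomological functions of $\cL$, introduced for projective varieties by K\"uronya \cite{Kur06}, are
\[
\widehat h^i(X,\cL)=\limsup_{m\to\infty}\frac{h^i(X,\cL^{\otimes m})}{m^d/d!},
\]
and $\vol_X(\cL)=\widehat h^0(X,\cL)$ is the volume of $\cL$.

Cutkosky \cite[Theorem 10.7]{Cut14} showed that the sequence defining the volume converges when $X$ is generically reduced. Cutkosky and N\'u\~nez \cite{CN20} asked whether it converges on every projective scheme, and they settled the case of codimension one subschemes of non-singular varieties. N\'u\~nez \cite{Nun20} added further cases, including that of a square-zero nilradical. The question was answered in full by Li \cite{Li26}, and our purpose is to give a simpler proof of that result.

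Let $Y_1,\dots,Y_c$ be the $d$-dimensional irreducible components of $X$, with their reduced structures, and let $\eta_j$ be the generic point of $Y_j$. Put $\cL_j=\cL|_{Y_j}$, and for a coherent sheaf $\cF$ on $X$ put
\[
r_j(\cF)=\length_{\cO_{X,\eta_j}}\cF_{\eta_j}.
\]

\begin{Theorem}[Li]\label{volume}
For every field $k$, every proper $k$-scheme $X$ of dimension $d$ and every line bundle $\cL$ on $X$, the sequence $h^0(X,\cL^{\otimes m})/(m^d/d!)$ converges. Its limit is $\sum_j r_j(\cO_X)\vol_{Y_j}(\cL_j)$.
\end{Theorem}

We deduce this from an estimate that holds before any limit is taken.

\begin{Theorem}\label{estimate}
With the same notation, let $\cF^\bullet$ be a bounded complex of coherent sheaves on $X$. For every integer $i$,
\[
h^i(X,\cF^\bullet\otimes\cL^{\otimes m})
=\sum_{j=1}^c\sum_{s+t=i} r_j\bigl(\cH^t(\cF^\bullet)\bigr)\,h^s(Y_j,\cL_j^{\otimes m})+O(m^{d-1}).
\]
\end{Theorem}

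Li's argument depends on the characteristic. In characteristic $0$ it modifies $X$ so that it retracts onto $X_{\red}$, uses the exponential of a cocycle to interpolate the powers of $\cL$ over the affine line, and applies semicontinuity. In characteristic $p$ it passes to the perfect closure and uses Frobenius. We replace both arguments by Proposition \ref{embed}. Over $X\times Y_j$, consider the space of isomorphisms between the two pullbacks of $\cL$. It contains a diagonal copy of $Y_j$. Any infinitesimal neighborhood of that copy is finite over both $X$ and $Y_j$, and the two pullbacks of $\cL$ agree on it by construction. This produces enough sheaves satisfying Theorem \ref{estimate} to force the theorem for all sheaves.

The idea of comparing $X$ with $X_{\red}$ through a subscheme of their product comes from Li's proof in characteristic $0$. Neighborhoods of the diagonal are Grothendieck's device for defining principal parts \cite[\S16]{EGA}, and our space of isomorphisms is a form of the classical gauge groupoid of a line bundle. The preliminary Lemma \ref{upper} is essentially due to K\"uronya \cite[Proposition 2.5]{Kur06} and to Burgos Gil, Gubler, Jell, K\"unnemann and Martin \cite[Lemma 3.2.3]{BGJKM20}; we include its proof.

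Beyond the foundations of scheme theory, the proofs of the two theorems use only the following facts. Both are also inputs to \cite{Li26}.
\begin{itemize}
\item[(A)] If a coherent sheaf $\cG$ on $X$ has support of dimension at most $e$, then $h^i(X,\cG\otimes\cL^{\otimes m})=O(m^e)$ for all $i$ \cite[Proposition 1.31]{Deb01}.
\item[(B)] The volume of a line bundle on an \emph{integral} proper scheme over a field is a limit \cite[Theorem 10.7]{Cut14}.
\end{itemize}
Fact (B) enters only in the step from Theorem \ref{estimate} to Theorem \ref{volume}.

The second theorem in the introduction of \cite{Li26} asserts, for irreducible $X$, the formula
\begin{equation}\label{limsupformula}
\limsup_{m\to\infty}\frac{h^i(X,\cF^\bullet\otimes\cL^{\otimes m})}{m^d/d!}
=\sum_{j=1}^c\sum_{s+t=i} r_j\bigl(\cH^t(\cF^\bullet)\bigr)\,\widehat h^s(Y_j,\cL_j).
\end{equation}
Theorem \ref{estimate} gives this for every coherent sheaf on an irreducible $X$, and in general under a convergence hypothesis (Corollary \ref{limsups}). Some hypothesis is needed, because a limsup does not commute with sums: Proposition \ref{example} shows that \eqref{limsupformula} fails for a complex on a smooth projective variety in characteristic $2$. Theorem \ref{estimate} is thus the form of the statement that holds over all fields. We do not decide whether \eqref{limsupformula} holds unconditionally in characteristic $0$.

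Section \ref{sec2} proves the upper bound for sheaves. Section \ref{sec3} proves the lower bound and extends the result to complexes. Section \ref{sec4} deduces the convergence statements, and Section \ref{sec5}, on which nothing else depends, contains the example.

\section{Perturbation by a Coherent Sheaf}\label{sec2}

Fix $X$, $\cL$ and an integer $i$. For functions of $m\ge1$, write $a\lesssim b$ if $a\le b+Cm^{d-1}$ for some constant $C$, and write $a\approx b$ if $a\lesssim b\lesssim a$. We identify a sheaf on a closed subscheme of $X$ with its pushforward to $X$.

The \emph{defect} of a coherent sheaf $\cF$ on $X$ is the function
\[
\delta_\cF(m)=\sum_{j=1}^c r_j(\cF)\,h^i(Y_j,\cL_j^{\otimes m})-h^i(X,\cF\otimes\cL^{\otimes m}).
\]
We want to show that $\delta_\cF\approx0$. The defect is additive on direct sums. On an exact sequence $0\to\cF'\to\cF\to\cF''\to0$, length is additive and $h^i$ is subadditive, so
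\begin{equation}\label{superadd}
\delta_\cF\ge\delta_{\cF'}+\delta_{\cF''}.
\end{equation}

\begin{Lemma}\label{generic}
If a morphism $\varphi\colon\cF\to\cG$ of coherent sheaves is bijective at every $\eta_j$, then $\delta_\cF\approx\delta_\cG$.
\end{Lemma}

\begin{proof}
The numbers $r_j$ agree for $\cF$ and $\cG$. The kernel and cokernel of $\varphi$ have supports of dimension less than $d$. By (A) and the two long exact sequences,
\[
h^i(X,\cF\otimes\cL^{\otimes m})\approx h^i(X,\operatorname{im}\varphi\otimes\cL^{\otimes m})\approx h^i(X,\cG\otimes\cL^{\otimes m}).\qedhere
\]
\end{proof}

\begin{Lemma}\label{upper}
Let $\cF$ be a coherent sheaf on $X$.
\begin{enumerate}
\item[a)] If $\cF$ is an $\cO_Y$-module for a reduced irreducible component $Y$ of $X$, then $\delta_\cF\approx0$.
\item[b)] In general, $\delta_\cF\gtrsim0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
a) If $\dim Y<d$, this follows from (A). Suppose $Y=Y_j$ and put $r=r_j(\cF)$. As $Y$ is integral, $\cF$ is isomorphic to $\cO_Y^{\oplus r}$ over a non-empty open subset of $Y$. Extend the graph of such an isomorphism to a coherent subsheaf $\cE\subset\cF\oplus\cO_Y^{\oplus r}$. Lemma \ref{generic} applies to both projections from $\cE$ and gives $\delta_\cF\approx\delta_\cE\approx r\,\delta_{\cO_Y}=0$.

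b) The product of the ideal sheaves of all the reduced irreducible components is nilpotent. So there is a list $\cI_1,\dots,\cI_N$ of these ideals, with repetitions, whose product is zero. Part a) applies to each graded piece of the filtration
\[
\cF\supset\cI_1\cF\supset\cI_2\cI_1\cF\supset\dots\supset0,
\]
and we conclude by \eqref{superadd}.
\end{proof}

\section{The Lower Bound on Non-reduced Schemes}\label{sec3}

\subsection{Thickening the diagonal}

By \eqref{superadd} and Lemma \ref{upper}, the property $\delta\approx0$ passes to subsheaves. Our task is therefore to embed a given sheaf, at least generically, in one that has this property.

\begin{Proposition}\label{embed}
For each coherent sheaf $\cF$ on $X$ and each $j$, there is a morphism of coherent sheaves $\cF\to\cG$ that is injective at $\eta_j$ and satisfies $\delta_\cG\approx0$.
\end{Proposition}

\begin{proof}
Write $Y=Y_j$ and $\eta=\eta_j$. Let $T$ be the complement of the zero section in the total space of the line bundle $\mathcal{H}om(\mathrm{pr}_1^*\cL,\mathrm{pr}_2^*\cL_j)$ on $X\times_kY$. It is separated and of finite type over $k$. Its projections $p\colon T\to X$ and $q\colon T\to Y$ are flat, and there is a tautological isomorphism
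\begin{equation}\label{taut}
p^*\cL\cong q^*\cL_j.
\end{equation}
The identity of $\cL_j$ lifts the diagonal $Y\to X\times_kY$ to a morphism $\sigma\colon Y\to T$, with $p\sigma$ the inclusion and $q\sigma$ the identity. Being a section of a separated morphism, $\sigma$ is a closed immersion. Let $\cJ$ be its ideal sheaf.

For $n\ge1$ let $W\subset T$ be the subscheme defined by $\cJ^n$, and let $p_W,q_W$ be the restrictions of $p,q$. Since $W_{\red}=\sigma(Y)$, the scheme $W$ is proper. Hence $p_W$ and $q_W$ are proper and injective, and so they are finite. Define coherent sheaves
\[
\cE=p_W^*\cF,\qquad \cG=p_{W*}\cE,\qquad \cG'=q_{W*}\cE.
\]
Let $S$ be the local ring of $T$ at $\xi=\sigma(\eta)$. Its maximal ideal is $\mathfrak n=\cJ_\xi$. Put $M=\cF_\eta\otimes_{\cO_{X,\eta}}S$. Then
\[
\cG_\eta=\cG'_\eta=\cE_\xi=M/\mathfrak n^nM,
\]
viewed as a module over $\cO_{X,\eta}$, $\cO_{Y,\eta}$ and $S$ respectively.

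\emph{For every $n$ we have $\delta_\cG\approx0$.} These three local rings have the same residue field, so the three lengths coincide. Thus $r_j(\cG)=r_j(\cG')$, and the other $r_l$ vanish on both sheaves since they are supported on $Y$. Finiteness, the projection formula and \eqref{taut} give
\[
h^i(X,\cG\otimes\cL^{\otimes m})=h^i(W,\cE\otimes p_W^*\cL^{\otimes m})=h^i(Y,\cG'\otimes\cL_j^{\otimes m}).
\]
Therefore $\delta_\cG=\delta_{\cG'}$, and $\delta_{\cG'}\approx0$ by Lemma \ref{upper} a).

\emph{For large $n$ the adjunction map $\cF\to\cG$ is injective at $\eta$.} The flat local homomorphism $\cO_{X,\eta}\to S$ is faithfully flat, so $\cF_\eta\subset M$. The kernel at $\eta$ is then $\cF_\eta\cap\mathfrak n^nM$. As $n$ grows these submodules decrease, and their intersection is zero by Krull's intersection theorem. Since $\cF_\eta$ has finite length, they are eventually zero.
\end{proof}

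\begin{Theorem}\label{sheaves}
Every coherent sheaf $\cF$ on $X$ satisfies $\delta_\cF\approx0$.
\end{Theorem}

\begin{proof}
Take the direct sum over $j$ of the sheaves given by Proposition \ref{embed}. This yields a morphism $\cF\to\cG$, injective at every $\eta_j$, with $\delta_\cG\approx0$. Let $\cF'$ be its image. By Lemma \ref{generic}, inequality \eqref{superadd} and Lemma \ref{upper} b),
\[
0\lesssim\delta_\cF\approx\delta_{\cF'}\le\delta_\cG-\delta_{\cG/\cF'}\lesssim0.\qedhere
\]
\end{proof}

\subsection{Bounded complexes}

Theorem \ref{sheaves} is the case of Theorem \ref{estimate} where $\cF^\bullet$ is a sheaf, and it is all that the volume requires. The general case is a formal consequence.

\begin{proof}[Proof of Theorem \ref{estimate}]
Let $\mathcal B^t\subset\mathcal Z^t\subset\cF^t$ be the boundaries and cycles, and put $\cH^t=\mathcal Z^t/\mathcal B^t$. Give $\mathcal B^\bullet$ and $\mathcal Z^\bullet$ the zero differential, and abbreviate $h^s(X,-\otimes\cL^{\otimes m})$ to $h^s_m(-)$. We have
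\[
\sum_{s+t=i}\bigl(h^s_m(\mathcal Z^t)-h^s_m(\mathcal B^t)\bigr)\le h^i_m(\cF^\bullet)\le\sum_{s+t=i}h^s_m(\cH^t).
\]
The first inequality comes from the long exact sequence of $0\to\mathcal Z^\bullet\to\cF^\bullet\to\mathcal B^\bullet[1]\to0$, and the second from the hypercohomology spectral sequence. Now apply Theorem \ref{sheaves} in each degree $s$. Since $r_j(\mathcal Z^t)-r_j(\mathcal B^t)=r_j(\cH^t)$, both bounds equal the asserted sum up to $O(m^{d-1})$.
\end{proof}

\section{Passing to the Limit}\label{sec4}

\begin{proof}[Proof of Theorem \ref{volume}]
Theorem \ref{sheaves} with $\cF=\cO_X$ and $i=0$ reads
\[
\frac{h^0(X,\cL^{\otimes m})}{m^d/d!}=\sum_{j=1}^c r_j(\cO_X)\,\frac{h^0(Y_j,\cL_j^{\otimes m})}{m^d/d!}+O(1/m).
\]
Each $Y_j$ is integral of dimension $d$, so by (B) the $j$-th fraction on the right tends to $\vol_{Y_j}(\cL_j)$.
\end{proof}

For higher cohomology we obtain the following. When $X$ is irreducible, it includes the convergence criteria of \cite[Section 4]{Li26}.

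\begin{Corollary}\label{limsups}
Fix $\cF^\bullet$ and $i$, and consider the pairs $(j,s)$ with $r_j(\cH^{i-s}(\cF^\bullet))\ne0$. If $\widehat h^s(Y_j,\cL_j)$ is a limit for all of these pairs with at most one exception, then \eqref{limsupformula} holds. If there is no exception, the left side of \eqref{limsupformula} is a limit. In particular, for $X$ irreducible and any coherent sheaf $\cF$,
\[
\limsup_{m\to\infty}\frac{h^i(X,\cF\otimes\cL^{\otimes m})}{m^d/d!}=r_1(\cF)\,\widehat h^i(X_{\red},\cL|_{X_{\red}}).
\]
\end{Corollary}

\begin{proof}
Divide the formula of Theorem \ref{estimate} by $m^d/d!$, and use that $\limsup(a_m+b_m)=\lim a_m+\limsup b_m$ whenever $a_m$ converges. For a sheaf on an irreducible scheme there is at most one pair.
\end{proof}

\section{An Example in Characteristic 2}\label{sec5}

We show that the hypothesis in Corollary \ref{limsups} cannot simply be removed. The vanishing and non-vanishing statements below are instances of Griffith's results on the flag threefold \cite{Gri80}; see also \cite{GR22}. We derive the cases we need from a theorem of Andersen and Haboush.

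\begin{Proposition}\label{example}
Over an algebraically closed field of characteristic $2$, there is a smooth projective variety $X$ of dimension $6$ with a line bundle $\cL$ such that $\widehat h^2(X,\cL)$ is not a limit, and \eqref{limsupformula} fails for $\cF^\bullet=\cO_X\oplus\cO_X[-2]$ and $i=4$.
\end{Proposition}

\begin{proof}
Let $V\subset\PP^2\times\PP^2$ be the flag variety of $SL_3$, defined by $f=x_0y_0+x_1y_1+x_2y_2$. Its canonical bundle is $\cO_V(-2,-2)$. For $a,b\ge1$ set
\[
\mathcal N_{a,b}=\cO_V(a-1,-b-1),\qquad u(a,b)=h^1(V,\mathcal N_{a,b}).
\]
The space $P_{a,b}=H^2(\PP^2\times\PP^2,\cO(a-2,-b-2))$ has as a basis the monomials $x^\alpha y^{-\beta}$ with $\alpha_l\ge0$, $\beta_l\ge1$, $|\alpha|=a-2$ and $|\beta|=b+2$. By the restriction sequence, $\mathcal N_{a,b}$ has cohomology only in degrees $1$ and $2$, given by the kernel and cokernel of $f\colon P_{a,b}\to P_{a+1,b-1}$. Counting monomials,
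\[
h^2(V,\mathcal N_{a,b})=u(a,b)+ab(b-a)/2.
\]
The Andersen--Haboush theorem \cite[II.3.19]{Jan03} states that on a flag variety $G/B$ in characteristic $p$, the group $H^s(p(\lambda+\rho)-\rho)$ is the tensor product of the Frobenius twist of $H^s(\lambda)$ with the Steinberg module, which has dimension $p^{\dim G/B}$. On $V$ the weight $\rho$ corresponds to $\cO_V(1,1)$, so
\[
u(2a,2b)=8\,u(a,b).
\]

We claim that $u(a,b)=0$ if the interval $[a,b]$ contains a power $Q$ of $2$. Since $P_{1,1}=0$, we have $u(1,1)=0$ and hence $u(Q,Q)=0$. Suppose $0\ne z\in P_{a,b}$ and $fz=0$. Pick a monomial $x^\alpha y^{-\beta}$ occurring in $z$, and choose $\gamma$ with $0\le\gamma_l<\beta_l$ and $|\gamma|=b-Q$. Then $x_0^{Q-a}y^\gamma z$ is a non-zero element of $P_{Q,Q}$ killed by $f$, a contradiction.

On the other hand $u(9,15)>0$. Indeed, $f^7(y_0y_1y_2)^{-8}\in P_{9,15}$ contains the monomial $x_0^7y_0^{-1}y_1^{-8}y_2^{-8}$, and it is killed by $f$ because $f^8=\sum_l x_l^8y_l^8$.

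Put $v(m)=u(3m,5m)$. We have shown that
\[
v(2^e)=0,\qquad v(3\cdot2^e)=8^e\,v(3)>0\qquad(e\ge0).
\]
Moreover $v(m)v(3m)=0$ for all $m\ge1$. To see this, suppose $[3m,5m]$ contains no power of $2$. The largest power $Q$ of $2$ below $3m$ then satisfies $2Q>5m$, so $4Q\in[9m,15m]$.

Now take $X=V\times V$ with
\[
\cL=\cO_V(3,-5)\boxtimes\cO_V(-9,15),\qquad \mathcal A=\cO_V(-1,-1)\boxtimes\cO_V(-1,-1).
\]
Then $\mathcal A\otimes\cL^{\otimes m}$ is the external product of $\mathcal N_{3m,5m}$ and the Serre dual of $\mathcal N_{9m,15m}$. By Theorem \ref{sheaves}, twisting by $\mathcal A$ changes each $h^s$ by $O(m^5)$. The K\"unneth formula therefore gives
\begin{align*}
h^2(X,\cL^{\otimes m})&\approx v(m)\bigl(v(3m)+405m^3\bigr)=405\,m^3\,v(m),\\
h^4(X,\cL^{\otimes m})&\approx\bigl(v(m)+15m^3\bigr)v(3m)=15\,m^3\,v(3m).
\end{align*}
Taking $m=3\cdot2^e$ shows that $\widehat h^2(X,\cL)>0$. Taking $m=2^e$ shows that $\widehat h^2(X,\cL)$ is not a limit and that $\widehat h^4(X,\cL)>0$. For each $m$, one of the two right-hand sides is zero. So the left side of \eqref{limsupformula} is the maximum of $\widehat h^2(X,\cL)$ and $\widehat h^4(X,\cL)$, while the right side is their sum.
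\end{proof}

\end{document}
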